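\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{define}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\tr}{tr}

\title{Almost Every Runner Is Lonely When the Additive Energy Is Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\norm{y}$ denote the distance from $y$ to $\mathbb{Z}$. Given a set $V$ of $n$ distinct speeds, the Lonely Runner Conjecture predicts that
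$$\ML_x(V)=\max_{t\in\mathbb{R}}\ \min_{v\in V\setminus\{x\}}\norm{t(v-x)}\ \ge\ \frac1n$$
for every $x\in V$. We prove this inequality, with a small constant factor to spare, for all but $o(n)$ of the runners whenever $V\subseteq\{1,\ldots,R\}$ has additive energy at most $n^{5-\epsilon}/\max(R,n^2)$. A version with higher energies applies to speeds of any polynomial size. The result covers every subset of $\{1,\ldots,n^2\}$ with a power saving in its energy, every Sidon set with elements at most $n^{3-\epsilon}$, and the values of any increasing nonlinear integer polynomial. In particular, Spencer's Weak Lonely Runner Conjecture holds for all such sets when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

The Lonely Runner Conjecture goes back to Wills \cite{wills} and Cusick \cite{cusick}; its history is surveyed in \cite{survey}. Suppose that $n$ runners leave a common point of the track $\mathbb{R}/\mathbb{Z}$ with distinct constant speeds. A runner is \emph{lonely} at a time when nobody else is closer than $1/n$. As usual, we take the speeds to be positive integers, and we name each runner by its speed. For a set $V$ of $n$ speeds and $x\in V$, put
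$$\ML_x(V)=\max_{t\in\mathbb{R}}\ \min_{v\in V\setminus\{x\}}\norm{t(v-x)},$$
where $\norm{y}$ is the distance from $y$ to $\mathbb{Z}$. This is the maximum loneliness of the $n-1$ relative speeds $|v-x|$. Throughout the paper, $n$ counts all of the runners, including $x$.

\begin{conj}[Wills, Cusick]\label{lrc}
For every set $V$ of $n$ speeds and every $x\in V$, we have $\ML_x(V)\ge 1/n$.
\end{conj}

Computer-assisted proofs now reach fifteen runners (see \cite[Section 1.1]{peng}). For large $n$, the known results are of two kinds. Those of the first kind allow arbitrary speeds and lose a constant factor. The union bound gives about $1/(2n)$, and Tao \cite{tao} and Bedert \cite{bedert} improved its lower order term. Hu and Jing recently improved the leading constant, which has since been raised to $0.561$ (see again \cite[Section 1.1]{peng}).

Results of the second kind reach $1/n$ for special speeds. They apply when the relative speeds are at most $(2+\epsilon)n$ \cite{tao,bohman,peng}, when consecutive ratios are at least $1+33\log n/n$ \cite{dubickas}, when the speeds are random \cite{czerwinski}, or when they satisfy no odd linear relation with small coefficients \cite{beck,yi}. None of these handles a general set of speeds of size, say, $n^2$. Indeed, it is open whether even one runner must become lonely.

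\begin{conj}[Weak Lonely Runner Conjecture; Spencer, see \cite{correlation}]\label{weak}
For every set $V$ of $n$ speeds, some $x\in V$ satisfies $\ML_x(V)\ge 1/n$.
\end{conj}

A related line of work studies the \emph{near-tight} instances, which in our notation are those with $\ML_x(V)<1/(n-1)$. Kravitz \cite{kravitz} conjectured a precise list of their loneliness values. Fan and Sun \cite{fansun} disproved his conjecture and amended it, and the near-tight instances with up to seven relative speeds have now been classified \cite{yi}. The known examples are rich in additive relations, and the counterexamples of Fan and Sun are built from arithmetic progressions. It is natural to ask whether such structure is forced.

We show that additive structure is forced as soon as a positive proportion of the runners are near-tight. We measure structure by the \emph{additive energies}
$$E_r(V)=\#\{(v_1,\ldots,v_{2r})\in V^{2r}: v_1+\cdots+v_r=v_{r+1}+\cdots+v_{2r}\}.$$
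Thus $n^2\le E_2(V)\le n^3$, and an arithmetic progression has $E_2(V)\asymp n^3$. The argument has three parts.

\begin{itemize}
\item We use times $a/q$, where $q=kn$ is a prime and $k=n^{o(1)}$. At such a time, the runners close to $x$ are those lying on a short progression $\{x+jd:|j|\le k\}$ modulo $q$. Small energy lets us choose $q$ so that $V$ has no large Fourier coefficient modulo $q$.
\item We show that the number of close runners has the first three moments of a Poisson variable of mean $2$. The third moment counts patterns $x,x+j_1d,x+j_2d,x+j_3d$, and it is well known that Fourier coefficients do not control such a pattern. The key point is that they do control it on average over $(j_1,j_2,j_3)$, even at the critical density $1/k$.
\item Three moments just fail to produce a lonely time, since a variable taking only the values $1$ and $4$ can have the same moments. We exclude this possibility by moving the time slightly.
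\end{itemize}

The next section gives the precise statements.

\section{Main Results}

Our main theorem, proved in Section \ref{sec:lonely}, assumes nothing about the speeds beyond their size and one of their energies.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Fix integers $r\ge2$, $m\ge1$ and a real number $0<\epsilon\le1$, and let $n$ be sufficiently large. Let $V\subseteq\{1,\ldots,R\}$ be a set of $n$ speeds with
\begin{equation}\label{hyp}
(R+n^{2m})\,E_r(V)\le n^{2r+m-\epsilon}.
\end{equation}
Then all but at most $n\exp(-(\log n)^c)$ of the runners $x\in V$ satisfy
$$\ML_x(V)\ge\frac{1+10^{-9}}{n}.$$
\end{theorem}

For large $n$ this bound exceeds $1/(n-1)$. Hence these runners satisfy Conjecture \ref{lrc}, and their relative speeds satisfy both the original and the amended spectrum conjecture. In particular, Conjecture \ref{weak} holds for $V$.

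\begin{cor}\label{examples}
Fix $\epsilon>0$. The conclusion of Theorem \ref{main} holds for large $n$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The speeds are $O(n^2)$ and $E_2(V)\le n^{3-\epsilon}$.
\item $V$ is a Sidon set with $\max V\le n^{3-\epsilon}$. More generally, for a fixed $h\ge2$, the sums of $h$ speeds are distinct up to reordering and $\max V\le n^{2h-1-\epsilon}$.
\item The consecutive differences of $V$ are strictly increasing and $\max V\le n^{5/2-\epsilon}$.
\item $V=\{\lfloor i^\alpha\rfloor:1\le i\le n\}$ for a fixed $1<\alpha<3$.
\item $V$ consists of the values of $f$ at $1,\ldots,n$, or at the first $n$ primes. Here $f$ is a fixed integer polynomial of degree $D\ge2$ that is positive and increasing on the positive integers.
\end{enumerate}
\end{cor}

\begin{proof}
We check \eqref{hyp}, possibly with a smaller $\epsilon$. For (ii), take $r=h$ and $m=h-1$, and use $E_h(V)\le h!\,n^h$. For (i), (iii) and (iv), take $r=2$ and $m=1$. In (iii) we have $E_2(V)\ll n^{5/2}$ by the theorem of Konyagin and Garaev \cite{garaev}. In (iv), Robert and Sargos \cite[Theorem 2]{robert} show that the terms with $N<i\le2N$ have energy at most $N^{2+o(1)}+N^{4-\alpha+o(1)}$, and $E_2^{1/4}$ is subadditive over these blocks. For (v), take $r=2^{D-1}$ and $m=1$. Then $R\le n^{D+o(1)}$, and Hua's inequality \cite[Theorem 4]{hua} gives $E_r(V)\le n^{2r-D+o(1)}$.
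\end{proof}

Section \ref{sec:prelim} collects our tools. The only deep input is a theorem of Manners on systems of linear forms. In Section \ref{sec:prime} we choose the prime $q$. In Section \ref{sec:count} we prove the averaged four-point estimate (Proposition \ref{four}) and deduce the Poisson moments (Proposition \ref{poisson}). Section \ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Implied constants and $o(1)$ terms may depend on $r$, $m$ and $\epsilon$. We write $e(y)=e^{2\pi iy}$. For an odd prime $q$ and $f\colon\F_q\to\mathbb{C}$, we let $\E f$ be the average of $f$, and we put
$$\norm{f}_p=(\E|f|^p)^{1/p},\qquad \widehat f(\xi)=\E_z f(z)e(-\xi z/q),\qquad \Pi_Sf(z)=\sum_{\xi\in S}\widehat f(\xi)e(\xi z/q).$$
A kernel $W(x,y)$ acts by $Wf(x)=\E_yW(x,y)f(y)$. Its operator norm on $L^2$ is $\norm{W}_\op$, and its Hilbert--Schmidt norm is $\norm{W}_\HS=(\E_{x,y}|W(x,y)|^2)^{1/2}$.

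\begin{lemma}[Large sieve \cite{mv}]\label{sieve}
If the points $\theta_i\in\mathbb{R}/\mathbb{Z}$ are at least $\Delta$ apart, then
$$\sum_i\Big|\sum_{1\le l\le N}a_le(l\theta_i)\Big|^2\le(N+\Delta^{-1})\sum_l|a_l|^2.$$
\end{lemma}

\subsection{Square-independent systems}

Let $\ell_1,\ldots,\ell_s$ be linear forms with integer coefficients. Following Gowers and Wolf \cite{gw}, we call them \emph{square-independent} modulo $q$ if $\ell_1^2,\ldots,\ell_s^2$ are linearly independent over $\F_q$. In that case no two of the forms are proportional modulo $q$. We write
$$\Lambda(f_1,\ldots,f_s)=\E_{\mathbf{x}}\prod_{i=1}^sf_i(\ell_i(\mathbf{x})),$$
where every variable ranges over $\F_q$. The next statement is the complexity one case of the main theorem of \cite{manners}, combined with the standard bound $\norm{f}_{U^2}\le\norm{\widehat f}_\infty^{1/2}$ for $|f|\le1$.

\begin{theorem}[Manners \cite{manners}]\label{manners}
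Let $M\ge10$, and let $\ell_1,\ldots,\ell_s$ be square-independent modulo $q$, with coefficients at most $M$ in absolute value. There is $\theta\in(0,1]$ with $1/\theta\le(\log M)^{O_s(1)}$ such that
$$|\Lambda(f_1,\ldots,f_s)|\le\min_i\norm{\widehat{f_i}}_\infty^{\theta}$$
whenever $|f_i|\le1$ for all $i$.
\end{theorem}

Many speeds may share a residue class, so we need to allow one unbounded function. We do this by replacing functions with their duals, a device familiar from \cite{manners,peluse}.

\begin{lemma}\label{unbounded}
In the setting of Theorem \ref{manners}, put $\theta'=(\theta/4)^{s-1}$. If $\norm{f_l}_2\le1$ for one index $l$ and $|f_i|\le1$ for all $i\ne l$, then $|\Lambda(f_1,\ldots,f_s)|\le\norm{\widehat{f_l}}_\infty^{\theta'}$.
\end{lemma}

\begin{proof}
Let $\alpha=|\Lambda(f_1,\ldots,f_s)|$. The dual function $D_i(z)$ is the average of $\prod_{i'\ne i}f_{i'}(\ell_{i'}(\mathbf{x}))$ over those $\mathbf{x}$ with $\ell_i(\mathbf{x})=z$, so that $\Lambda=\E f_iD_i$. Fix $i\ne l$. Since $\ell_i$ and $\ell_l$ are independent, $|D_i|\le\norm{f_l}_1\le1$.

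By Cauchy--Schwarz, replacing $f_i$ with $\overline{D_i}$ gives a tuple whose average is $\norm{D_i}_2^2\ge\alpha^2$. In this new tuple, replace $f_l$ with the conjugate of its own dual function. All functions are now bounded by $1$, and their average is at least $\alpha^4$. By Theorem \ref{manners}, some character $\chi$ satisfies $|\E\chi D_i|\ge\alpha^{4/\theta}$.

Thus in the original tuple we may replace $f_i$ with $\chi$, at the cost of replacing $\alpha$ with $\alpha^{4/\theta}$. Do this for each $i\ne l$ in turn. The final average has absolute value at least $\alpha^{1/\theta'}$, and it is either zero or a Fourier coefficient of $f_l$.
\end{proof}

\begin{lemma}\label{local}
For each $s$ there is a constant $C(s)\ge1$ with the following property. In the setting of Theorem \ref{manners}, if $|f_i|\le M$ for all $i$, then there are sets $S_i\subseteq\F_q$ of size at most $\exp((\log M)^{C(s)})$ such that
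$$|\Lambda(f_1,\ldots,f_s)-\Lambda(\Pi_{S_1}f_1,\ldots,\Pi_{S_s}f_s)|\le 1/M.$$
\end{lemma}

\begin{proof}
We replace the functions one at a time. Suppose that before step $i$ all current functions are bounded by $M_i$, where $M_1=M$. Let
$$\eta=(sMM_i^s)^{-1/\theta'},\qquad S_i=\{\xi:|\widehat{f_i}(\xi)|>\eta M_i\}.$$
Lemma \ref{unbounded}, applied with $(f_i-\Pi_{S_i}f_i)/M_i$ as the unbounded function, shows that replacing $f_i$ with $\Pi_{S_i}f_i$ changes $\Lambda$ by at most $M_i^s\eta^{\theta'}=1/(sM)$. By Parseval, $|S_i|\le\eta^{-2}$ and $|\Pi_{S_i}f_i|\le M_i/\eta$, so we may take $M_{i+1}=M_i/\eta$. Then $\log M_{i+1}\le(\log M)^{O_s(1)}\log M_i$, and the lemma follows after $s$ steps.
\end{proof}

\subsection{A multiplicative equation}

For a triple $\mathbf{j}=(j_1,j_2,j_3)$ of distinct nonzero integers, define
$$\rho(\mathbf{j})=\frac{j_2j_3}{(j_1-j_2)(j_1-j_3)}.$$
We call $\mathbf{j}$ \emph{interlaced} if exactly one of $j_2,j_3$ lies between $0$ and $j_1$, or equivalently if $\rho(\mathbf{j})<0$. Every triple becomes interlaced after permuting its entries. The following count is in the spirit of the bounds for products of rationals in \cite{bks}.

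\begin{lemma}\label{mult}
The number of sequences $\mathbf{j}^1,\ldots,\mathbf{j}^{12}$ of interlaced triples in $[-K,K]^3$ with
\begin{equation}\label{balanced}
\rho(\mathbf{j}^1)\rho(\mathbf{j}^3)\cdots\rho(\mathbf{j}^{11})=\rho(\mathbf{j}^2)\rho(\mathbf{j}^4)\cdots\rho(\mathbf{j}^{12})
\end{equation}
is at most $K^{20+o(1)}$.
\end{lemma}

\begin{proof}
For coprime positive integers $a,b$, let $\nu(a,b)$ be the number of interlaced triples in $[-K,K]^3$ with $\rho=-a/b$. Put $\nu(a,b)=0$ if $a$ and $b$ are not coprime. Note that $\nu(a,b)=0$ unless $a,b\le4K^2$. We first claim that
\begin{equation}\label{fibre}
\nu(a,b)\le K^{1+o(1)}\max(a,b)^{-1/2}.
\end{equation}
The map $\mathbf{j}\mapsto(j_1,j_1-j_2,j_1-j_3)$ is injective and inverts $\rho$, so after doubling $K$ we may assume that $a\ge b$. Since $a\mid j_2j_3$, one of $j_2,j_3$, say $j_2$, has $\gcd(a,j_2)\ge\sqrt a$. By the divisor bound there are at most $K^{1+o(1)}/\sqrt a$ such $j_2$. Fix one and put $Z=a(j_1-j_2)-bj_2$. The equation $\rho=-a/b$ becomes
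$$aj_3Z=(Z+bj_2)(Z+(a+b)j_2).$$
Hence $Z$ is a divisor of the nonzero integer $b(a+b)j_2^2$. There are $K^{o(1)}$ choices for $Z$, and $Z$ determines $j_1$ and $j_3$. This proves \eqref{fibre}.

At most $2H$ pairs have $\max(a,b)=H$, and $\sum\nu\ll K^3$. Splitting at $H=K^{4/3}$ gives
\begin{equation}\label{square}
\sum_{a,b}\nu(a,b)^2\le K^{2+o(1)}K^{4/3}+K^{3}K^{1+o(1)}K^{-2/3}=K^{10/3+o(1)}.
\end{equation}

Write $\rho(\mathbf{j}^i)=-a_i/b_i$ for odd $i$ and $\rho(\mathbf{j}^i)=-b_i/a_i$ for even $i$, in lowest terms. Then \eqref{balanced} says that $\prod a_i=\prod b_i$. So there are positive integers $d_{il}$ with $a_i=\prod_ld_{il}$ and $b_l=\prod_id_{il}$, and coprimality forces $d_{ii}=1$. The number of solutions is therefore at most
$$\sum_{(d_{il})_{i\ne l}}\ \prod_{i=1}^{12}\nu_i\Big(\prod_{l\ne i}d_{il},\prod_{l\ne i}d_{li}\Big),$$
where $\nu_i(a,b)$ is $\nu(a,b)$ or $\nu(b,a)$ according to the parity of $i$. Each variable occurs in exactly two factors. By repeated Cauchy--Schwarz, the sum is at most the product of the $\ell^2$ norms of the twelve factors, each taken over its own variables. By the divisor bound and \eqref{square}, each norm is at most $K^{5/3+o(1)}$.
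\end{proof}

\section{Passing to a prime}\label{sec:prime}

From now on $V$ satisfies \eqref{hyp}. Since $E_r(V)\ge n^r$, we have $R\le n^{r+m}$. With $C(s)$ as in Lemma \ref{local}, put
$$c_0=\frac1{2C(24)},\qquad Q=n\exp((\log n)^{c_0}).$$
For a prime $q\in[Q,2Q]$ we write $k=q/n$. Thus $k=n^{o(1)}$ and $\log n=k^{o(1)}$. For $P\subseteq V$, let $\mu_P(z)$ be the number of speeds in $P$ that are congruent to $z$ modulo $q$, and let $\mu=\mu_V$.

\begin{lemma}\label{prime}
Put $\delta=\epsilon/(5mr)$. For any partition of $V$ into $O(\log n)$ parts, there is a prime $q\in[Q,2Q]$ such that
\begin{enumerate}[label=(\roman*)]
\item $|\widehat{\mu_P}(\xi)|\le n^{-\delta}$ for every part $P$ and every $\xi\ne0$;
\item $\E\,\mu(\mu-1)\ll k^{-2}\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $q\,\E\,\mu(\mu-1)$ counts ordered pairs of distinct speeds that are congruent modulo $q$. Each pair is counted for at most $r+m$ primes in $[Q,2Q]$, so the average of this number over these primes is $O(n^2\log n/Q)$. By Markov's inequality, (ii) holds for three quarters of the primes.

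Suppose that (i) fails for half of the primes. Then some part $P$ fails for a set $\mathcal{Q}$ of $\gg Q/(\log n)^2$ primes, so $|\mathcal{Q}|\ge n$. Let $S(\theta)=\sum_{v\in P}e(v\theta)$. For each $q\in\mathcal{Q}$ there is a fraction $\theta_q$ with denominator exactly $q$ such that $|S(\theta_q)|\ge n^{1-\delta}$. Choose $|c_q|=1$ with $c_qS(\theta_q)>0$, and put
$$\phi(v)=\E_{q\in\mathcal{Q}}\operatorname{Re}\big(c_qe(v\theta_q)\big).$$
Then $\sum_{v\in P}\phi(v)\ge n^{1-\delta}$, and H\"older's inequality gives $\sum_{v\in P}\phi(v)^{2m}\ge n^{1-2m\delta}$. Expand the power, and fix the signs and the last $m$ primes by averaging. For some $\theta_0$ we obtain
$$\E_{q_1,\ldots,q_m\in\mathcal{Q}}|S(\theta_0\pm\theta_{q_1}\pm\cdots\pm\theta_{q_m})|\ge n^{1-2m\delta}.$$
Tuples with a repeated prime contribute $O(1)$. For the other tuples, $\sum\pm\theta_{q_i}$ has denominator exactly $q_1\cdots q_m$. Each point therefore occurs at most $m!$ times, and distinct points are $(2Q)^{-2m}$ apart. By convexity and Lemma \ref{sieve}, applied to $S^r$,
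$$n^{m}\,n^{2r-4mr\delta}\ll\big(rR+(2Q)^{2m}\big)E_r(V)\le n^{2r+m-\epsilon+o(1)}.$$
This is impossible because $4mr\delta<\epsilon$. Hence some prime satisfies both (i) and (ii).
\end{proof}

\section{Counting the nearby runners}\label{sec:count}

In this section we fix a partition and a prime $q$ as in Lemma \ref{prime}. The letter $P$ always denotes a union of parts.

\begin{define}
A quantity is \emph{negligible} if it is $O(n^{-\delta'})$ for some fixed $\delta'>0$. A residue $z$, and every speed congruent to it, is \emph{heavy} if $\mu(z)>\sqrt k$ and \emph{light} otherwise. We put
$$\mu_P^*=\mu_P\one_{\{\mu\le\sqrt k\}},\qquad \mu^*=\mu_V^*,\qquad g_P=\mu_P^*-\E\mu_P^*.$$
\end{define}

A negligible quantity stays negligible when multiplied by $n^{o(1)}$. By Lemma \ref{prime}, the Fourier coefficients of $\mu_P$ at nonzero frequencies are negligible, and
\begin{equation}\label{basic}
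\E\mu=\frac1k,\qquad \E\mu^2=\frac{1+o(1)}k,\qquad \E(\mu-\mu^*)\le\frac{\E\,\mu(\mu-1)}{\sqrt k-1}\ll k^{-5/2}\log n.
\end{equation}
In particular, $|g_P|\le\sqrt k$ and $\norm{g_P}_2\ll k^{-1/2}$.

Deleting the heavy speeds may create Fourier coefficients that are no longer negligible. We can still bound their total mass by a restriction argument of the kind used in \cite{green}.

\begin{lemma}\label{flat}
If $|S|\le n^{o(1)}$, then $\norm{\Pi_Sg_P}_2\ll k^{-5/3}$.
\end{lemma}

\begin{proof}
We may assume that $0\notin S$. Let $h=\mu_P-\mu_P^*$ and $\phi=\Pi_Sh$. Then $\Pi_Sg_P=\Pi_S\mu_P-\phi$, and $\norm{\Pi_S\mu_P}_2$ is negligible. Expanding in Fourier series,
$$\E\,\mu|\phi|^2\le\Big(\frac1k+|S|\max_{\xi\ne0}|\widehat\mu(\xi)|\Big)\norm{\phi}_2^2\le\frac2k\norm{\phi}_2^2.$$
Since $0\le h\le\mu$, we have $\norm{\phi}_2^2=\E h\overline\phi\le(\E h)^{1/2}(\E\,\mu|\phi|^2)^{1/2}$. By \eqref{basic}, it follows that $\norm{\phi}_2^2\le(2/k)\E h\ll k^{-7/2}\log n\ll k^{-10/3}$.
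\end{proof}

For the rest of the section, $F\subseteq\F_q$ is any set with $|F|\ge nk^{-1/10}$. We choose $x\in F$ and $d\in\F_q$ uniformly and independently. For $j\not\equiv0$, the point $x+jd$ is then uniform on $\F_q$.

\subsection{Three points}

\begin{lemma}\label{three}
Let $j_1,j_2$ be distinct nonzero residues, and put $T(z)=\E_df_1(z+j_1d)f_2(z+j_2d)$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\norm{f_1}_2\le k$ and that $\max_{\xi\ne0}|\widehat{f_2}(\xi)|$ is negligible. Then $\norm{T-\E f_1\E f_2}_2$ and $\E_{x\in F}T(x)-\E f_1\E f_2$ are negligible.
\item If $f_1=g_{P_1}$ and $f_2=g_{P_2}$, then $\E_{x\in F}T(x)\ll k^{-10/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$T(z)=\sum_\xi\widehat{f_1}(j_2\xi)\widehat{f_2}(-j_1\xi)\,e\big((j_2-j_1)\xi z/q\big).$$
The average of any function over $F$ is at most $(q/|F|)^{1/2}\le k$ times its $L^2$ norm. So (i) follows from Parseval.

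For (ii), consider the $O(k^{10})$ values of $\xi$ with $|\widehat{f_1}(j_2\xi)|>k^{-5}$. By Cauchy--Schwarz and Lemma \ref{flat}, they contribute $O(k^{-10/3})$ at every $z$. The remaining sum has $L^2$ norm $O(k^{-5})$, so its average over $F$ is $O(k^{-4})$.
\end{proof}

\subsection{Four points}

The squares of four linear forms in two variables are always dependent, so Theorem \ref{manners} does not apply to a single four-point pattern. We instead join twelve patterns into a cycle. The resulting system is square-independent unless \eqref{balanced} holds.

\begin{prop}\label{four}
Let $K=O(k)$, and let $\mathcal{A}$ be any set of triples of distinct nonzero integers in $[-K,K]$. Let $g_i=g_{P_i}$ for $i=1,2,3$. Then
$$\sum_{\mathbf{j}\in\mathcal{A}}\E_{x\in F,\,d}\ g_1(x+j_1d)g_2(x+j_2d)g_3(x+j_3d)=o(1).$$
\end{prop}

\begin{proof}
After splitting $\mathcal{A}$ into three sets and relabeling, we may assume that every triple is interlaced. Substitute $y=x+j_1d$, and define the real kernels
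$$W_{\mathbf{j}}(x,y)=g_2\Big(\frac{(j_1-j_2)x+j_2y}{j_1}\Big)\,g_3\Big(\frac{(j_1-j_3)x+j_3y}{j_1}\Big),\qquad W=\sum_{\mathbf{j}\in\mathcal{A}}W_{\mathbf{j}}$$
on $\F_q\times\F_q$. The sum to be estimated is $\E_{x\in F}Wg_1(x)$. Its absolute value is at most
$$(q/|F|)^{1/2}\norm{W}_\op\norm{g_1}_2\ll k^{1/20}\norm{W}_\op.$$
It therefore suffices to prove that
\begin{equation}\label{trace}
\norm{W}_\op^{12}\le\tr\big((WW^*)^6\big)\le k^{-2+o(1)}.
\end{equation}

We first show that each kernel satisfies
\begin{equation}\label{single}
\norm{W_{\mathbf{j}}}_\HS\ll k^{-1},\qquad \norm{W_{\mathbf{j}}}_\op\ll k^{-2}.
\end{equation}
The arguments of $g_2$ and $g_3$ are independent, so $\norm{W_{\mathbf{j}}}_\HS=\norm{g_2}_2\norm{g_3}_2$, which gives the first bound. For the second, note that $|g_i|\le G$, where $G=\mu+1/k$ has mean $2/k$. Apply Lemma \ref{three}(i) with $f_1=f_2=G$, once with the offsets $j_2,j_3$ and once with $j_2-j_1,j_3-j_1$. It shows that all but a negligible proportion of the rows and columns of $|W_{\mathbf{j}}|$ have average at most $5k^{-2}$. Since $|W_{\mathbf{j}}|\le k$, the part of $W_{\mathbf{j}}$ on the exceptional rows and columns has negligible Hilbert--Schmidt norm. By Schur's test, the remaining part has operator norm at most $5k^{-2}$. This proves \eqref{single}.

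The trace in \eqref{trace} is the sum, over $\mathbf{j}^1,\ldots,\mathbf{j}^{12}\in\mathcal{A}$, of
\begin{equation}\label{cycle}
\E_{x_1,\ldots,x_6,\,y_1,\ldots,y_6\in\F_q}\ \prod_{i=1}^6W_{\mathbf{j}^{2i-1}}(x_i,y_i)\,W_{\mathbf{j}^{2i}}(x_{i+1},y_i),
\end{equation}
where $x_7=x_1$. We distinguish two cases.

\textbf{Case 1:} \eqref{balanced} holds. We bound \eqref{cycle} by two Hilbert--Schmidt norms and ten operator norms. By \eqref{single}, it is $O(k^{-22})$. By Lemma \ref{mult}, these terms contribute at most $k^{-2+o(1)}$ in total.

\textbf{Case 2:} \eqref{balanced} fails. Absorbing the divisions by $j_1$ into the functions, we view \eqref{cycle} as an average over $24$ linear forms with coefficients $O(k)$, two on each edge of a $12$-cycle. We claim that they are square-independent modulo $q$.

An edge $(x,y)$ with triple $\mathbf{j}$ carries the forms $ax+by$ and $a'x+b'y$, where $(a,b)=(j_1-j_2,j_2)$ and $(a',b')=(j_1-j_3,j_3)$. The monomial $xy$ occurs on no other edge. So in any linear relation among the $24$ squares, this edge contributes a multiple of
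$$\frac{(ax+by)^2}{ab}-\frac{(a'x+b'y)^2}{a'b'}=\frac{j_1(j_3-j_2)}{j_2j_3}\big(x^2-\rho(\mathbf{j})y^2\big).$$
Write the contribution of the $l$th edge as $t_l(x^2-\rho(\mathbf{j}^l)y^2)$, with indices modulo $12$. Comparing the coefficients of $x_{i+1}^2$ and $y_i^2$ gives
$$t_{2i+1}=-t_{2i},\qquad t_{2i}\,\rho(\mathbf{j}^{2i})=-t_{2i-1}\,\rho(\mathbf{j}^{2i-1}).$$
A nonzero solution forces \eqref{balanced} to hold modulo $q$. All numerators and denominators in \eqref{balanced} have size $k^{O(1)}=q^{o(1)}$, so it would then hold in $\mathbb{Q}$. This proves the claim.

Now apply Lemma \ref{local} with $s=24$ and $M=k^{40}$. By the choice of $c_0$, the sets $S_i$ have size $n^{o(1)}$. By Lemma \ref{flat}, each projected function has $L^2$ norm $O(k^{-5/3})$. After projection, each edge therefore carries a kernel of Hilbert--Schmidt norm $O(k^{-10/3})$, and the average around the cycle is at most the product of these twelve norms. Hence \eqref{cycle} is $O(k^{-40})$. There are $O(k^{36})$ terms, so this case contributes $O(k^{-4})$.

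The two cases together prove \eqref{trace}.
\end{proof}

\subsection{Poisson moments}

A \emph{box} is a set $P\times I$, where $P$ is a union of parts and $I$ is a set of nonzero integers of absolute value $O(k)$. A \emph{region} $\Omega$ is a disjoint union of $O(1)$ boxes, and its \emph{weight} is $|\Omega|/q$. Call a pair $(v,j)$ a \emph{hit} if $v$ is light and $v\equiv x+jd\pmod q$. Let $N(\Omega)$ be the number of hits in $\Omega$.

\begin{prop}\label{poisson}
Let $\Omega_1,\Omega_2,\Omega_3$ be disjoint regions. Up to an error $o(1)$, the joint moments of $N(\Omega_1),N(\Omega_2),N(\Omega_3)$ of total degree at most $3$ are those of independent Poisson variables whose means are the weights of the regions.
\end{prop}

\begin{proof}
We compare factorial moments. Let $s\le3$, and take boxes $P_i\times I_i$ for $1\le i\le s$, not necessarily different. It suffices to show that the expected number of $s$-tuples of distinct hits $(v_i,j_i)\in P_i\times I_i$ is the product of the weights plus $o(1)$.

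The tuples with distinct $j_i$ contribute
$$\sum_{j_i\in I_i\text{ distinct}}\E_{x\in F,\,d}\prod_{i=1}^s\mu^*_{P_i}(x+j_id).$$
Substitute $\mu_{P_i}^*=\E\mu_{P_i}^*+g_{P_i}$, where $\E\mu_{P_i}^*=|P_i|/q+o(1/k)$ by \eqref{basic}. The constant terms give the product of the weights plus $o(1)$. Terms with one factor $g_{P_i}$ vanish. Terms with two such factors total $O(k^2k^{-10/3})$ by Lemma \ref{three}(ii), and terms with three total $o(1)$ by Proposition \ref{four}.

In the remaining tuples we may assume that $j_1=j_2$. Then $v_1$ and $v_2$ are distinct speeds in the same light class. Let $p=\mu^*(\mu^*-1)$, so that $0\le p\le k$ and $\E p\ll k^{-2}\log n$. If $s=2$, these tuples contribute $O(k\,\E p)$. If $s=3$ and $j_3=j_1$, they contribute $O(k^{3/2}\E p)$. If $s=3$ and $j_3\ne j_1$, then Lemma \ref{three}(i) with $f_1=p$ and $f_2=\mu$ bounds their contribution by $O(k\,\E p)+o(1)$. All three quantities are $o(1)$.
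\end{proof}

\section{Finding a lonely time}\label{sec:lonely}

\subsection{Two overlapping windows}

Let $\Phi(N)=(N-1)(N-4)^2$. This is nonnegative at every positive integer, and a Poisson variable $N$ of mean $\lambda$ satisfies
\begin{equation}\label{phi}
\E\,\Phi(N)=(\lambda-2)(\lambda^2-4\lambda+8).
\end{equation}
Three Poisson moments therefore force a count to vanish with positive probability when $\lambda<2$. A lonely runner requires $\lambda=2$, where the count could be concentrated on $\{1,4\}$. Aistleitner, Blomer and Radziwi\l\l\ \cite{abr} met the same threshold, and passed it, in their work on long gaps in the spectrum of flat tori. We pass it by comparing two windows that share more than half of their weight.

\begin{lemma}\label{windows}
Let $A,B,C$ be nonnegative integers, and put $X=A+B$ and $X'=B+C$. Then
$$(B-1)(A-C)^2\le64\big(\Phi(X)+\Phi(X')+17\cdot\one_{X=0}+17\cdot\one_{X'=0}\big).$$
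\end{lemma}

\begin{proof}
The function $\Phi(N)+17\cdot\one_{N=0}$ vanishes at $1$ and $4$. It is at least $1$ at all other nonnegative integers, and at least $4N^3/125$ for $N\ge5$. If $X,X'\in\{1,4\}$, then either $A=C$ or $B\le1$, so the left side is at most $0$. Otherwise the right side is at least $\max(X,X')^3$, which is an upper bound for the left side.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The second window comes from a small change of time. As in the very fast runner lemmas of \cite{kravitz,fansun}, a still smaller change then clears away the fastest runners without disturbing the others.

Put $\kappa=10^{-9}$, and call $x\in V$ \emph{bad} if $\ML_x(V)<(1+\kappa)/n$. We suppose that at least $n\exp(-(\log n)^{c_0}/20)$ runners are bad, and we derive a contradiction for large $n$. This proves the theorem with $c=c_0/2$.

\textbf{Step 1: Choosing a scale.} For $x\in V$, let $U(x)\in\{1,2,4,\ldots\}$ be minimal such that at most $n/20$ speeds satisfy $|v-x|>U(x)$. There are $O(\log n)$ possible values. Let $U$ be the most common one among the bad runners.

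Any two runners with $U(x)=U$ are within $2U$ of each other, since the intervals of radius $U$ around them each contain more than half of $V$. Hence some interval of length $\kappa U$ contains a set $F_0$ of such runners that makes up a proportion $\gg1/\log n$ of the bad runners. Fix $x_0\in F_0$ and put $u_v=(v-x_0)/U$. Then
\begin{equation}\label{scale}
|u_x|\le\kappa\ \ (x\in F_0),\qquad \#\{v:|u_v|>1\}\le\frac n{20}<\#\{v:|u_v|>1/2\}.
\end{equation}

\textbf{Step 2: Choosing the partition and the prime.} By the Pigeonhole Principle, there is $L=\kappa^{-2i}$ with $0\le i<1/\kappa$ such that at most $\kappa n$ speeds satisfy $L<|u_v|\le L\kappa^{-2}$. Call these speeds \emph{medium}. Call $v$ \emph{slow} if $|u_v|\le L$, and \emph{fast} if $|u_v|>L\kappa^{-2}$. Put $\tau=\kappa/L$. We partition $V$ as follows.
\begin{itemize}
\item For slow $v$, let $s_v$ be a multiple of $\kappa$ nearest to $u_v/2$. We group the slow speeds by the value of $s_v$, which gives $O(1)$ parts.
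\item The medium speeds form one part.
\item We group the fast speeds by the sign of $u_v$ and by the interval $(H,(1+\tau)H]$ containing $|u_v|$, where $H=L\kappa^{-2}(1+\tau)^l$ and $l\ge0$. This gives $O(\log n)$ parts.
\end{itemize}
Take $q$ from Lemma \ref{prime}. By part (ii) of that lemma, only $O(nk^{-1}\log n)$ speeds share their residue class with another speed. Remove these from $F_0$ and call the remaining set $F$. Then $|F|\ge nk^{-1/10}$, and we may regard $F$ as a subset of $\F_q$.

Choose $x\in F$ and $d\in\F_q$ at random, as in Section \ref{sec:count}. Suppose that $d\ne0$, which fails with probability $o(1)$. For $v\in V$, define $j_v\in(-q/2,q/2)$ by $v\equiv x+j_vd\pmod q$. Our choice of $F$ ensures that $j_v\ne0$ for $v\ne x$. Let $\overline d$ be an inverse of $d$ modulo $q$. For real $\sigma$, consider the time $t=\overline d/q+\sigma/(nU)$, at which
\begin{equation}\label{position}
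t(v-x)\equiv\frac1n\Big(\frac{j_v}k+\sigma(u_v-u_x)\Big)\pmod 1.
\end{equation}
We say that $v\ne x$ \emph{blocks} $\sigma$ if $\norm{t(v-x)}<(1+\kappa)/n$. Since $x$ is bad, every $\sigma$ is blocked by some runner.

Put $w=1+4\kappa$, and define the regions
\begin{align*}
\Omega&=\{(v,j):v\in V,\ j\ne0,\ |j|\le wk\},\\
\Omega'&=\{(v,j):v\text{ slow},\ j\ne0,\ |j+s_vk|\le wk\}.
\end{align*}
Let $X=N(\Omega)$ and $X'=N(\Omega')$.

\textbf{Step 3: Both windows are rarely empty.} We claim that
\begin{equation}\label{empty}
\Prob(X=0)=o(1),\qquad \Prob(X'=0)\le512\kappa+o(1).
\end{equation}
A runner that blocks $\sigma=0$ has $(v,j_v)\in\Omega$. By \eqref{basic}, the expected number of heavy runners with this property is $o(1)$. This gives the first bound.

For the second, let $\sigma$ range over $J=[1/2,1/2+\tau]$. If $v$ is slow, then $|\sigma(u_v-u_x)-s_v|\le3\kappa$. So by \eqref{position}, a slow runner that blocks some $\sigma\in J$ has $(v,j_v)\in\Omega'$. For each runner, consider the proportion of $J$ that it blocks. Let $Y$ be the sum of these proportions over the fast runners, and let $Z$ be the sum over the runners that are medium or heavy. Set $Y=Z=0$ if $d=0$. If $d\ne0$ and $X'=0$, then $Y+Z\ge1$.

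For fixed $x$, $v$ and $\sigma$, at most $3k$ values of $j_v$, and hence of $d$, make $v$ block $\sigma$. There are at most $(\kappa+o(1))n$ medium or heavy runners. Hence $\E Z\le3\kappa+o(1)$, and
$$\Prob(Z\ge1/4)\le12\kappa+o(1).$$

Next, let $P$ be a fast part with parameter $H$, and let $v\in P$. If $v$ blocks $\sigma\in J$, then $\norm{j_v/q+\sigma u_v/n}<2/n$. As $\sigma$ runs over $J$, the number $\sigma u_v$ runs over an interval of length at least $\tau H$ inside $I_P=\pm[H/2,H/2+2\tau H]$. So the proportion of $J$ blocked by $v$ is at most $\psi_P(j_v)$, where
$$\psi_P(j)=\frac1{\tau H}\operatorname{meas}\{z\in I_P:\norm{j/q+z/n}<2/n\}.$$
Since $\tau H\ge1/\kappa$, we have
$$\sum_{j\in\F_q}\psi_P(j)\le2(4k+1)\le9k,\qquad \max_j\psi_P(j)\le\frac8n+\frac4{\tau H}\le5\kappa.$$
Thus $Y\le Y^+$, where
$$Y^+=\sum_{j\in\F_q\setminus\{0\}}Y_j,\qquad Y_j=\sum_{P\text{ fast}}\psi_P(j)\mu_P(x+jd).$$
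By \eqref{scale} there are at most $n/20$ fast runners, so $\E Y^+\le9/20$. The weights $\psi_P(j)$ have total $O(k\log n)$, so by Lemma \ref{three}(i) the covariances of distinct $Y_j$ have negligible sum. Also, by \eqref{basic},
$$\sum_j\E Y_j^2\le5\kappa\sum_{P\text{ fast}}\sum_j\psi_P(j)\,\E\,\mu_P\mu\le45\kappa k\,\E\mu^2=45\kappa+o(1).$$
Chebyshev's inequality now gives $\Prob(Y^+\ge3/4)\le500\kappa+o(1)$. This proves \eqref{empty}.

\textbf{Step 4: The contradiction.} Let $A,B,C$ be the numbers of hits in the regions $\Omega\setminus\Omega'$, $\Omega\cap\Omega'$ and $\Omega'\setminus\Omega$, and let $\alpha,\beta,\gamma$ be their weights.

A runner with $|u_v|\le1$ is slow and has $|s_v|\le1/2+\kappa$, so it appears in at least $3k/2$ pairs of $\Omega\cap\Omega'$. A runner with $|u_v|>1/2$ either is not slow or has $|s_v|\ge1/4-\kappa$, so it appears in at least $k/5$ pairs of $\Omega\setminus\Omega'$. By \eqref{scale},
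$$\beta\ge\frac{19}{20}\cdot\frac32>\frac75,\qquad \alpha\ge\frac1{100}.$$
Proposition \ref{poisson} therefore gives
$$\E\,(B-1)(A-C)^2=(\beta-1)\big(\alpha+\gamma+(\alpha-\gamma)^2\big)+o(1)\ge\frac1{250}-o(1).$$
On the other hand, $\alpha+\beta$ and $\beta+\gamma$ are at most $2+8\kappa+o(1)$. By Proposition \ref{poisson} and \eqref{phi}, both $\E\,\Phi(X)$ and $\E\,\Phi(X')$ are at most $40\kappa$ for large $n$. Taking expectations in Lemma \ref{windows} and using \eqref{empty}, we find that
$$\frac1{250}\le64(80+17\cdot512)\kappa+o(1)<\frac1{1000}+o(1).$$
This contradiction proves Theorem \ref{main}. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{The scope of the method}

Theorem \ref{main} does not settle Conjecture \ref{lrc} or Conjecture \ref{weak} in general. First, it allows a small set of exceptional runners. The average over $x$ is essential to the proof, because Fourier coefficients do not control even the pattern $x+j_1d,\,x+j_2d$ when $x$ is fixed.

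Second, it says nothing about sets of large energy, such as dense subsets of an interval, or about sets whose elements are too large for \eqref{hyp}. Apart from the bound $R\le n^{O(1)}$, that hypothesis is used only to prove Lemma \ref{prime}(i). Any other way of finding such a prime would extend the theorem.

\subsection{Future work}

We close with three questions.
\begin{enumerate}
\item Does the conclusion of Theorem \ref{main} hold for all speeds of polynomial size under the single assumption $E_2(V)\le n^{3-\epsilon}$?
\item Can the exceptional runners be removed, for instance for Sidon sets?
\item Under \eqref{hyp}, does $n\ML_x(V)$ tend to infinity for almost every $x$? A natural first step is a version of Proposition \ref{four} for longer patterns.
\end{enumerate}

\end{document}
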